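\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{{\mathbf F}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\renewcommand{\S}{{\mathcal S}}
\newcommand{\Fp}{\F_{p}}
\newcommand{\Qp}{\Q_{p}}
\newcommand{\Qpbar}{\bar{\Q}_{p}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Local torsion and a Pell equation]{Local torsion on elliptic curves
and a polynomial Pell equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Consider an elliptic curve $E$ over $\Q$ and a positive integer $d$.
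This paper concerns the number $\pi_{E}^{d}(x)$ of primes $p \leq x$ for
which $E(L)[p] \neq 0$ for some extension $L/\Qp$ with $[L:\Qp] \leq d$.
David and Weston \cite{DW} made the following prediction.

\begin{conjecture} \label{conj:main}
For a curve $E$ without complex multiplication, $\pi_{E}^{d}(x)$ is a
bounded function of $x$.
\end{conjecture}

They also proved an averaged form of it. Write $E_{a,b}$ for the cubic
$Y^2 = X^3+aX+b$, and $\S_{A,B}$ for the family of nonsingular $E_{a,b}$,
indexed by the pairs of integers with $|a| \leq A$ and $|b| \leq B$.
Our purpose is to give a short proof of their theorem, in the following
form.

\begin{theorem} \label{thm:main}
Let $\varepsilon > 0$. For all $d \geq 1$, $x \geq 1$ and
$A,B \geq x^{\frac{3}{2}+\varepsilon}$,
$$\frac{1}{\# \S_{A,B}} \sum_{E \in \S_{A,B}} \pi^{d}_{E}(x)
\ll_{\varepsilon} d^2.$$
\end{theorem}

The original statement \cite[Theorem 1.2]{DW} has $\frac{7}{4}$ in place of
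$\frac{3}{2}$. It follows, with an absolute constant, from the case
$\varepsilon = \frac{1}{4}$ above.

Two savings lie behind the theorem. Local $p$-torsion restricts the trace
of Frobenius, which saves about $\sqrt{p}$; for this we use Deuring's
theorem, as do David and Weston. It also restricts the way in which $E$
lifts its reduction, which saves a further factor of $p$. The second
saving is the heart of \cite{DW}. There one detects local torsion through
the $p$-rank of $E$ over Witt vectors of length two, passes to $p$-divisible
groups by the Serre--Tate theorem, and computes their extensions in flat
cohomology. Garnek \cite[Theorem 1.2]{Garnek} and Gajovi\'c,
Radi\v{c}evi\'c and Verzobio \cite[Theorem 1.3]{GRV} have since proved
versions of this local result, again by Serre--Tate theory.

We replace this machinery with a computation on polynomials. A point of
order $p$ on $Y^2 = F(X)$, with $X$-coordinate $z$, gives an identity
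$$Fv^2 - u^2 = (X-z)^p.$$
The right side has derivative zero modulo $p$, and it is unchanged modulo
$p^2$ when $z$ changes by a multiple of $p$. Comparing these two facts
shows that the lifts with local torsion lie on a line. Since the
$j$-invariant never appears, the separate analytic estimates for $j=0$ and
$j=1728$ in \cite{DW} are not needed. Counting along the line, instead of
one class modulo $p^2$ at a time, accounts for the exponent $\frac{3}{2}$.
Besides Deuring's theorem we quote only the divisor bound and textbook facts
from \cite{Silverman}. We also treat primes of bad reduction, which
contribute to $\pi_{E}^{d}(x)$ but lie outside the setting of
\cite[Section 3]{DW}.

The local statements below are known in substance (see \cite{DW,Garnek});
what appears to be new is the proof of Proposition~\ref{prop:line}. Its
ingredients are classical. Polynomial Pell equations, and the device of
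differentiating them and comparing degrees, go back to Abel \cite{Abel}.
Our relation $u'=cv$ is an explicit form of the fact that a point of order
$p$ in characteristic $p$ yields a regular logarithmic differential
\cite{Serre}. Semaev \cite{Semaev} and R\"uck \cite{Ruck} applied that fact
to discrete logarithms, and Belding \cite{Belding} connected it with
elliptic curves over the dual numbers.

Section~\ref{sec:reduction} collects what local torsion says about the
reduction of a curve. Section~\ref{sec:local} contains the polynomial
argument, and Section~\ref{sec:counting} completes the proof of
Theorem~\ref{thm:main}.

\section{Local torsion and reduction} \label{sec:reduction}

Until the final summation we fix $d \geq 1$ and a prime $p > d^2+3$.
Let $K \subset \Qpbar$ be the maximal unramified extension of $\Qp$ and
$W$ its ring of integers, so that $k = W/pW$ is an algebraic closure of
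$\Fp$. A bar over a curve or a point denotes reduction.

\begin{definition}
A pair $(a,b) \in \Z^2$ is a {\it torsion pair} if
$\Delta = 4a^3+27b^2$ is nonzero and $E_{a,b}$ has a point $P$ of order $p$
over some field $L$ with $[L:\Qp] \leq d$.
\end{definition}

We recall two facts about an elliptic curve $E$ given by a minimal equation
over a finite extension $L$ of $\Qp$. Let $E_0(L)$ be the subgroup of
points with nonsingular reduction.
\begin{enumerate}
\item[(i)] Reduction is a homomorphism on $E_0(L)$, and its kernel has no
point of order $p$ if $[L:\Qp] < p-1$
\cite[VII.2.1, VII.2.2, IV.6.1]{Silverman}.
\item[(ii)] The index of $E_0(L)$ in $E(L)$ is either at most $4$ or equal
to the normalized valuation of the discriminant
\cite[VII.6.1]{Silverman}.
\end{enumerate}

\begin{lemma} \label{lemma:reduction}
Let $(a,b)$ be a torsion pair, with $P$ and $L$ as in the definition, and
put $E = E_{a,b}$.
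\begin{enumerate}
\item If $p \nmid \Delta$, then $P \in E(K)$, the point $\bar{P}$ has order
$p$, and $a_p(E)^m \equiv 1 \pmod{p}$ for some $1 \leq m \leq d$.
\item If $p \mid \Delta$ and $(a,b) \not\equiv (0,0) \pmod{p}$, then
$p^2 \mid \Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (i), $\bar{P}$ has order $p$. For $\sigma \in \Gal(\Qpbar/K)$, the
point $\sigma P - P$ is killed by $p$ and reduces to $O$. It is defined over
$L \cdot \sigma L$, which has degree at most $d^2 < p-1$, so it is zero by
(i). Hence $P \in E(K)$.

The Frobenius endomorphism $\phi$ of $\bar{E}$ is injective on points and
satisfies $\phi^2 - a_p(E)\phi + p = 0$, so that
$\phi\bar{P} = a_p(E)\bar{P}$. If $m$ is the residue degree of $L$, then
$\phi^m\bar{P} = \bar{P}$, which gives the congruence.

(2) Here $p \nmid a$, so the equation is minimal over $L$ and has
multiplicative reduction. The nonsingular $k$-points of the reduction form
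a group isomorphic to $k^{\times}$, which has no element of order $p$.
Thus $P \notin E_0(L)$ by (i). By (ii), $p$ divides $e\ord_p \Delta$, where
$e < p$ is the ramification index of $L$. Therefore
$\ord_p \Delta \geq p$.
\end{proof}

\section{Local torsion modulo $p^2$} \label{sec:local}

Put $n = (p-3)/2$. We begin by turning a point of order $p$ into a
polynomial identity.

\begin{lemma} \label{lemma:pell}
Let $L$ be either $K$ or $k$. Let $Y^2 = F(X)$ be an elliptic curve over
$L$, with $F$ a monic cubic, and let $P$ be an $L$-rational point of order
$p$ with $X$-coordinate $z$. Then the equation
\begin{equation} \label{eq:pell}
Fv^2 - u^2 = (X-z)^p
\end{equation}
has a solution $u,v \in L[X]$, unique up to the signs of $u$ and $v$.
Moreover $\deg v = n$, $\deg u \leq n+1$, and $u$ is coprime to $Fv$.
\end{lemma}
\begin{proof}
Recall that a divisor of degree zero is principal exactly when its points
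sum to $O$ \cite[III.3.5]{Silverman}. Thus $p(P)-p(O)$ is the divisor of a
function, which may be taken to be defined over $L$
\cite[II.5.8]{Silverman}. Having no affine poles, it has the form $u+vY$
with $u,v \in L[X]$. As $X$ and $Y$ have poles of orders $2$ and $3$ at $O$,
we have $\deg v = n$ and $\deg u \leq n+1$. Scale the function to make $v$
monic. Then $Fv^2-u^2 = -(u+vY)(u-vY)$ is monic of degree $p$ with $z$ as
its only root, which is (\ref{eq:pell}).

A common root of $u$ and $Fv$ would be the $X$-coordinate of a point $Q$
such that $u+vY$ vanishes at both $Q$ and $-Q$. This would force $P=-P$, so
there is no such root.

Finally, for any solution of (\ref{eq:pell}) the divisor of $u+vY$ is
$i(P)+(p-i)(-P)-p(O)$ for some $0 \leq i \leq p$. Summing its points gives
$2iP = O$, so $i$ is $0$ or $p$. Changing the sign of $v$ if necessary, we
have $i=p$. This determines $u+vY$ up to a scalar, and (\ref{eq:pell})
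determines the scalar up to sign.
\end{proof}

We now compare two curves having the same reduction.

\begin{proposition} \label{prop:line}
If $(a,b)$ and $(a+ps,b+pt)$ are torsion pairs, with $s,t \in \Z$, then
$$3bs \equiv 2at \pmod{p}.$$
\end{proposition}
\begin{proof}
Suppose first that $p \mid \Delta$. If $p \mid b$, then $p \mid a$ and the
claim is trivial. Otherwise Lemma~\ref{lemma:reduction} shows that both
discriminants are divisible by $p^2$, and subtracting them gives
$12a^2s+54bt \equiv 0 \pmod{p}$. The claim follows, since
$$27b(3bs-2at) = 3s\Delta - a(12a^2s+54bt).$$

Now suppose that $p \nmid \Delta$. Put $F = X^3+aX+b$ and $G = sX+t$, so
that the two curves are $Y^2=F$ and $Y^2=F+pG$. By
Lemma~\ref{lemma:reduction} they have $K$-rational points $P$ and $P_1$ of
order $p$, whose images on the common reduction $\bar{E}$ have order $p$.
Since $\bar{E}(k)[p]$ has at most $p$ elements \cite[III.6.4]{Silverman}, we
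may replace $P_1$ by a multiple and assume that $\bar{P}_1 = \bar{P}$. The
$X$-coordinates $z,z_1$ of these points then lie in $W$ and are congruent
modulo $p$. Lemma~\ref{lemma:pell} gives identities
\begin{equation} \label{eq:two}
Fv^2-u^2 = (X-z)^p, \qquad (F+pG)v_1^2-u_1^2 = (X-z_1)^p.
\end{equation}
All four of $u,v,u_1,v_1$ lie in $W[X]$: otherwise, clearing denominators
with the least possible power of $p$ and reducing would show that the cubic
$F$ is a square in $k(X)$. By the uniqueness in Lemma~\ref{lemma:pell},
applied to $\bar{P}$, we may adjust signs so that
$$u_1 = u+pU, \qquad v_1 = v+pV$$
with $U,V \in W[X]$ and $\deg U \leq n+1$.

By the binomial theorem the right sides in (\ref{eq:two}) agree modulo
$p^2$. Subtracting the two identities, dividing by $p$ and reducing gives
the first equation below; differentiating the first identity and reducing
gives the second. From here on all polynomials are read in $k[X]$:
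\begin{equation} \label{eq:linear}
Gv^2 + 2FvV = 2uU, \qquad F'v^2 + 2Fvv' = 2uu'.
\end{equation}
By Lemma~\ref{lemma:pell} over $k$, we have $\deg v = n$, and $u$ is coprime
to $Fv$. Thus $v$ divides $U$ and $u'$, and comparing degrees gives
$$U = (\alpha X+\beta)v, \qquad u' = cv$$
with $\alpha,\beta,c \in k$. Here $c \neq 0$. Indeed, if $c=0$ then $Fv^2$
has degree $p$ and derivative zero, hence only one root, whereas $F$ has
three.

Dividing (\ref{eq:linear}) by $v$, we find that
$$Gv \equiv 2u(\alpha X+\beta), \qquad F'v \equiv 2uc \pmod{F}.$$
Multiply the first congruence by $F'$ and the second by $G$. As $2u$ is
invertible modulo $F$, we get $cG \equiv (\alpha X+\beta)F' \pmod{F}$.
Taking remainders on division by $F$,
$$c(sX+t) = (\alpha X+\beta)F' - 3\alpha F
= 3\beta X^2 - 2a\alpha X + (a\beta - 3b\alpha).$$
Hence $\beta = 0$, $cs = -2a\alpha$ and $ct = -3b\alpha$. Since $c \neq 0$,
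it follows that $3bs = 2at$ in $k$.
\end{proof}

\section{Counting arguments} \label{sec:counting}

We use Deuring's theorem \cite{Deuring} in the following form
\cite[Theorem 4.6]{Schoof}. If $r^2 < 4p$ and $p \nmid r$, then the number of
$\Fp$-isomorphism classes of elliptic curves over $\Fp$ with $p+1-r$ points
equals the number $H(r^2-4p)$ of $\SL_2(\Z)$-classes of positive definite
integral binary quadratic forms, primitive or not, of discriminant $r^2-4p$.

\begin{lemma} \label{lemma:classes}
For any $\delta > 0$, the torsion pairs occupy
$O_{\delta}(d^2p^{3/2+\delta})$ classes in $(\Z/p)^2$.
\end{lemma}
\begin{proof}
At most $2p$ classes have $p \mid \Delta$. For the others, put
$r = a_p(E_{a,b})$. By Lemma~\ref{lemma:reduction}, $r$ lies in one of at
most $1+2+\cdots+d \leq d^2$ nonzero classes modulo $p$. Hasse's bound
$|r| < 2\sqrt{p} < p$ then leaves at most $2d^2$ values of $r$. An
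isomorphism class of curves over $\Fp$ consists of the pairs
$(\lambda^4a,\lambda^6b)$ with $\lambda \in \Fp^{\times}$, so each $r$
accounts for at most $pH(r^2-4p)$ classes in $(\Z/p)^2$.

Every form counted by $H(r^2-4p)$ is equivalent to a form $fX^2+gXY+hY^2$
with $|g| \leq f \leq h$. Then $3g^2 \leq 4fh-g^2 = 4p-r^2$, so there are
$O(\sqrt{p})$ choices for $g$. Each determines the positive integer
$fh \leq 2p$, which has $O_{\delta}(p^{\delta})$ divisors. Thus
$H(r^2-4p) \ll_{\delta} p^{1/2+\delta}$.
\end{proof}

\begin{proposition} \label{prop:count}
Let $\delta > 0$ and suppose that $M = \min(A,B) \geq p$. The proportion of
curves $E_{a,b} \in \S_{A,B}$ for which $(a,b)$ is a torsion pair is
$$\ll_{\delta} d^2p^{\delta}
\left( \frac{1}{p^{3/2}} + \frac{p^{1/2}}{M} \right).$$
\end{proposition}
\begin{proof}
We count the torsion pairs with $|a| \leq A$ and $|b| \leq B$ in a given
class modulo $p$. There are at most $3A/p$ choices for $a$ and at most
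$3B/p$ for $b$, so the class $(0,0)$ contributes at most $9AB/p^2$ pairs.

In a class with $p \nmid a$, Proposition~\ref{prop:line} with $s=0$ shows
that the integer $a$ determines $b$ modulo $p^2$. Such a class therefore
contributes at most
$$\frac{3A}{p}\left( \frac{2B}{p^2}+1 \right) \leq
6AB \left( \frac{1}{p^3} + \frac{1}{pM} \right)$$
pairs. In a class with $p \nmid b$, taking $t=0$ shows that $b$ determines
$a$ modulo $p^2$, and the bound on the right holds again. By
Lemma~\ref{lemma:classes} the total is
$$\ll_{\delta} \frac{AB}{p^2} +
d^2p^{3/2+\delta}AB \left( \frac{1}{p^3} + \frac{1}{pM} \right).$$
Finally, for each $b$ at most one $a$ gives $\Delta=0$, so that
$\#\S_{A,B} \geq 2\lfloor A \rfloor (2\lfloor B \rfloor+1) \geq AB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\varepsilon \leq \frac{1}{2}$. The primes
$p \leq d^2+3$ contribute at most $d^2+3$ to each $\pi_E^d(x)$. Every other
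prime $p \leq x$ satisfies $M \geq p^{3/2+\varepsilon}$, so by
Proposition~\ref{prop:count} with $\delta = \varepsilon/2$ it contributes
$O_{\varepsilon}(d^2p^{-1-\varepsilon/2})$ to the average. Therefore
\[
\frac{1}{\# \S_{A,B}} \sum_{E \in \S_{A,B}} \pi^{d}_{E}(x)
\ll_{\varepsilon} d^2 + d^2\sum_{p} \frac{1}{p^{1+\varepsilon/2}}
\ll_{\varepsilon} d^2. \qedhere
\]
\end{proof}

\end{document}
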